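\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\vecr}{\mathbf{r}}
\newcommand{\vecs}{\mathbf{s}}
\newcommand{\vect}{\mathbf{t}}
\newcommand{\vecu}{\mathbf{u}}
\newcommand{\vecalpha}{{\vec\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\greedy}{\textnormal{\textsc{Greedy}}}

\begin{document}

\title{A Greedy 2-Approximation Algorithm for\\ Campaign Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In shift bribery, a campaign manager pays voters to rank her candidate
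  higher, and seeks the cheapest way to make this candidate win. Elkind
  and Faliszewski showed that the problem has a polynomial-time
  2-approximation algorithm under every scoring rule, even with weighted
  voters. We give a short, self-contained proof of their theorem. The
  algorithm guesses the most expensive shift of an optimal solution and
  then buys points greedily, and its analysis adds up one inequality per
  voter. It needs no dynamic programming, price scaling or linear
  programming, and it runs in strongly polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A campaign has limited funds, and some voters are harder to persuade than
others. The {\em bribery} problem of Faliszewski, Hemaspaandra, and
Hemaspaandra~\cite{FHH09} captures this by putting prices on votes. In
the variant known as {\em shift bribery}, due to Elkind, Faliszewski, and
Slinko~\cite{EFS09}, the only thing for sale is a better position for a
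designated candidate $p$, and each voter's price depends on how far $p$
moves. Finding the cheapest way to make $p$ win is NP-hard already for
the Borda rule, for which~\cite{EFS09} gives a 2-approximation algorithm.

Elkind and Faliszewski~\cite{EF10} extended this guarantee to all scoring
rules, with the scoring vector, the prices and the voters' weights given
in binary. Their proof has three stages. Two consecutive calls to a
dynamic program, tried for all pairs of budgets, give ratio $2$ in
pseudopolynomial time. Scaling the prices makes the time polynomial but
raises the ratio to $2+\eps$. Guessing one shift of an optimal solution
then removes the $\eps$.

The only other proof we know of goes through the stronger result of
Faliszewski, Manurangsi, and Sornat~\cite{FMS21}, a polynomial-time
approximation scheme for all scoring rules. It uses linear programming
and the structure of basic solutions to reach cost
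$(1+\eps)\opt+(1+1/\eps)\psi$, where $\psi$ is the largest finite price,
and then has to eliminate the additive term. The same paper contains a
simple combinatorial scheme, but only for Borda with unit prices.

We prove the theorem of~\cite{EF10} in a single stage. Guess the most
expensive shift of an optimal solution, make it, and forbid all shifts
whose price exceeds its price $B$. Then keep buying the shift with the
lowest price per point gained by $p$. The key fact is that {\em as long
as $p$ is losing, the amount spent is at most $2\opt-B$}. The purchase
that makes $p$ win costs at most $B$, and the theorem follows. We do not
improve on the ratio of~\cite{FMS21}; our contribution is the short proof
and an algorithm whose number of arithmetic operations does not depend on
the prices, scores or weights.

Several ingredients are borrowed. The observation that a point gained by
$p$ narrows the gap to any rival by between one and two points is the
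source of the factor $2$ in~\cite{EFS09,EF10} as well. Guessing part of
an optimal solution goes back to Sahni's work on knapsack~\cite{Sah75},
and is the last stage of~\cite{EF10}. Buying by price per point is the
classical approach to the linear multiple-choice knapsack
problem~\cite{SZ79,Zem80}, and Lemma~\ref{lem:rate} is its usual
Lagrangian invariant (see also~\cite{Eve63}). The new step is
inequality~\eqref{eq:key}, which combines these facts voter by voter.

In Appendix~\ref{app:single} we also answer a question raised
in~\cite{EF10}: the single-pass variant of their pseudopolynomial
algorithm has approximation ratio $2$. The main proof does not use this.

\section{Preliminaries}

We use the model of~\cite{EFS09,EF10}.

\medskip\noindent
\textbf{Elections.}\quad An {\em election} consists of a set $C$ of $m$
candidates and a list $V=(v^1,\dots,v^n)$ of voters, each of whom ranks
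the candidates from best to worst. In a {\em weighted} election, $v^i$
counts as $w_i$ identical voters.

\medskip\noindent
\textbf{Voting Rules.}\quad Let $\vecalpha=(\alpha_1,\dots,\alpha_m)$ be
a vector of integers with $\alpha_1\ge\dots\ge\alpha_m\ge0$. Under the
{\em scoring rule} $\calR_\vecalpha$, every voter gives $\alpha_j$ points
to the candidate she ranks $j$-th. All candidates with the highest total
are {\em winners}. The vector $(1,0,\dots,0)$ defines {\em plurality},
and $(m-1,\dots,1,0)$ defines {\em Borda}.

\medskip\noindent
\textbf{The Shift Bribery Problem.}\quad Fix $p\in C$. A {\em shift by
$k$} in a vote moves $p$ up by $k$ positions, or to the top if fewer than
$k$ candidates precede $p$, and keeps the order of the other candidates.
It suffices to consider $k\in\{0,\dots,m-1\}$. Voter $v^i$ charges an
integer price $\pi^i(k)$ for this shift. The function $\pi^i$ is
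nondecreasing, has $\pi^i(0)=0$, and is constant once $p$ reaches the
top. A {\em shift-action} is a vector $\vecs\in\{0,\dots,m-1\}^n$, and
its {\em cost} is $\Pi(\vecs)=\sum_i\pi^i(s_i)$. It is {\em successful}
if $p$ is a winner after a shift by $s_i$ in the $i$-th vote, for all
$i$. Moving $p$ to the top of every vote is always successful.

\begin{definition}
  In $\calR_\vecalpha$-\textsc{shift-bribery} we are given
  $I=(C,V,\Pi,p)$, where $\Pi=(\pi^1,\dots,\pi^n)$, and we seek a
  successful shift-action of minimum cost. This cost is denoted by
  $\opt(I)$. In \textsc{weighted}
  $\calR_\vecalpha$-\textsc{shift-bribery}, $I$ also lists the weights.
\end{definition}

We write $|I|$ and $|\vecalpha|$ for encoding lengths, with all numbers
in binary.

\section{Scoring Rules}\label{sec:scoring}

The following is the main theorem of~\cite{EF10}, with an explicit bound
on the number of operations added.

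\begin{theorem}\label{thm:main}
  Given a scoring vector $\vecalpha$ and an instance $I$ of
  $\calR_\vecalpha$-\textsc{shift-bribery}, one can find a successful
  shift-action of cost at most $2\opt(I)$ in time
  $\poly(|I|,|\vecalpha|)$, using $O(n^3m^3)$ arithmetic operations.
\end{theorem}

We need one fact about scoring rules (Lemma~\ref{lem:lead}) and one about
greedy buying (Lemma~\ref{lem:rate}). Let $g^i(k)$ be the number of
points that $v^i$ gives to $p$ after a shift by $k$. For a candidate
$c\ne p$, let $d^i_c(k)$ be $g^i(k)$ minus the number of points that
$v^i$ gives to $c$ after this shift. Thus $\vecs$ is successful if and
only if $\sum_i d^i_c(s_i)\ge0$ for every $c\neq p$.

\begin{lemma}\label{lem:lead}
  For every voter $v^i$, every $c\ne p$ and all $k\le k'$,
  \[
    0\;\le\; g^i(k')-g^i(k)\;\le\; d^i_c(k')-d^i_c(k)
    \;\le\;2\bigl(g^i(k')-g^i(k)\bigr).
  \]
\end{lemma}
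\begin{proof}
  When $p$ moves up, $p$ loses no points and nobody else gains any. The
  voter's total is fixed, so $c$ loses at most as many points as $p$
  gains.
\end{proof}

Our algorithm runs the procedure $\greedy(h,k)$ of
Figure~\ref{fig:greedy} for every $h\in\{1,\dots,n\}$ and
$k\in\{0,\dots,m-1\}$, and outputs the cheapest shift-action returned.
The procedure fixes the shift of voter $v^h$ at $k$, and allows every
other voter $v^i$ the set $K_i$ of shifts that are no more expensive.
Given the current shift-action $\vecs$, a {\em move} is a pair $(i,j)$
with $j\in K_i$ and $g^i(j)>g^i(s_i)$. Its {\em rate} is the extra price
per extra point,
\[
  \frac{\pi^i(j)-\pi^i(s_i)}{g^i(j)-g^i(s_i)}.
\]

\begin{figure}[ht]
  \begin{tabbing}
    123\=123\=123\=123\=\kill
    \> \textbf{procedure} $\greedy(h,k)$\\
    \>\> set $B=\pi^h(k)$, $K_h=\{k\}$, $s_h=k$;\\
    \>\> \textbf{for} $i\ne h$ \textbf{do} set
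         $K_i=\{j\in\{0,\dots,m-1\}\mid\pi^i(j)\le B\}$, $s_i=0$;\\
    \>\> \textbf{while} $\vecs$ is not successful \textbf{do}\\
    \>\>\> \textbf{if} there is no move \textbf{then} fail;\\
    \>\>\> choose any move $(i,j)$ of minimum rate and set $s_i=j$;\\
    \>\> \textbf{return} $\vecs$;
  \end{tabbing}
  \caption{\label{fig:greedy}One run of the algorithm.}
\end{figure}

\begin{lemma}\label{lem:rate}
  For each shift-action $\vecs$ that occurs in a run of $\greedy$, there
  is a $\lambda\ge0$ such that
  \begin{equation}\label{eq:rate}
    \pi^i(s_i)-\lambda g^i(s_i)\;\le\;\pi^i(j)-\lambda g^i(j)
    \qquad\text{for all $i$ and all $j\in K_i$.}
  \end{equation}
\end{lemma}
\begin{proof}
  Initially $\lambda=0$ works. Suppose that~\eqref{eq:rate} holds, and
  let $\mu$ be the rate of the next move. By~\eqref{eq:rate}, every move
  has rate at least $\lambda$, so $\mu\ge\lambda$. Now replace $\lambda$
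  by $\mu$. If $g^i(j)>g^i(s_i)$, then~\eqref{eq:rate} still holds
  because $\mu$ is the minimum rate. Otherwise it still holds because its
  left-hand side falls by at least as much as its right-hand side.
  Finally, making a move of rate $\mu$ does not change
  $\pi^i(s_i)-\mu g^i(s_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  There are $nm$ runs. Every move increases some $s_i$, so a run makes
  fewer than $nm$ moves. Once the values $g^i(j)$ and $d^i_c(j)$ are
  tabulated, testing for success and choosing a move take $O(nm)$
  operations on numbers of polynomial length. This gives the time bound.

  Let $\vect$ be an optimal successful shift-action, and choose $h$ so
  that $B=\pi^h(t_h)$ is as large as possible. We show that
  $\greedy(h,t_h)$ returns a shift-action of cost at most $2\Pi(\vect)$.
  In this run $t_i\in K_i$ for all $i$, and $s_h=t_h$ throughout.

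  Consider an unsuccessful $\vecs$ that occurs in the run, and a
  candidate $c$ who has more points than $p$ under $\vecs$. Since $\vect$
  is successful,
  \begin{equation}\label{eq:behind}
    \sum_{i=1}^n\bigl(d^i_c(s_i)-d^i_c(t_i)\bigr)<0.
  \end{equation}
  So $d^i_c(t_i)>d^i_c(s_i)$ for some $i$. By Lemma~\ref{lem:lead} we
  have $t_i>s_i$ and $g^i(t_i)>g^i(s_i)$, so $(i,t_i)$ is a move. Hence
  the run does not fail.

  Take $\lambda$ from Lemma~\ref{lem:rate}. We claim that for every $i$,
  \begin{equation}\label{eq:key}
    \pi^i(s_i)-2\pi^i(t_i)\;\le\;
    \lambda\bigl(d^i_c(s_i)-d^i_c(t_i)\bigr).
  \end{equation}
  Indeed, let $a=1$ if $s_i\ge t_i$, and $a=2$ otherwise. Using in turn
  the nonnegativity of prices, inequality~\eqref{eq:rate} with $j=t_i$,
  and Lemma~\ref{lem:lead}, we get
  \begin{align*}
    \pi^i(s_i)-2\pi^i(t_i)
      &\;\le\; a\bigl(\pi^i(s_i)-\pi^i(t_i)\bigr)\\
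      &\;\le\; \lambda a\bigl(g^i(s_i)-g^i(t_i)\bigr)
       \;\le\; \lambda\bigl(d^i_c(s_i)-d^i_c(t_i)\bigr).
  \end{align*}
  For $i=h$ there is $B$ to spare in~\eqref{eq:key}: its left-hand side
  is $-B$ and its right-hand side is $0$. Summing~\eqref{eq:key} over all
  voters and using~\eqref{eq:behind}, we therefore obtain
  \[
    \Pi(\vecs)\;\le\;2\Pi(\vect)-B.
  \]
  A move adds at most $B$ to the cost. Thus the returned shift-action
  costs at most $2\Pi(\vect)$ if the run makes a move, and it costs
  $B\le\Pi(\vect)$ if it makes none.
\end{proof}

The scoring rule entered the argument only through Lemma~\ref{lem:lead},
which concerns one voter at a time. Each voter may therefore have her own
scoring vector. Giving $v^i$ the vector $w_i\vecalpha$, as
in~\cite{EF10}, yields the weighted form of the theorem.

\begin{corollary}\label{cor:weights}
  Theorem~\ref{thm:main} also holds for \textsc{weighted}
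  $\calR_\vecalpha$-\textsc{shift-bribery}.
\end{corollary}

Infinite prices can be allowed as well. We skip the runs with $B=\infty$,
and the proof is unchanged whenever $\opt(I)$ is finite.

The analysis is tight, even for plurality. Let $q\ge2$. Take $4q$ voters
with ranking $c\succ p\succ c'$ who charge $q+1$ to put $p$ first, $2q$
voters with ranking $c'\succ p\succ c$ who charge $q$, and $2q$ voters
who already rank $p$ first. Bribing $q$ voters of the first kind is
successful and costs $q(q+1)$. Runs with $B=0$ fail. In any other run,
the initial shift closes at most two of the $2q$ points between $c$ and
$p$. The procedure then prefers voters of the second kind, each of whom
closes one point, so it pays at least $q(2q-2)$. The ratio tends to $2$
as $q$ grows.

\section{Conclusions}\label{sec:conclusions}

Shift bribery under scoring rules can be approximated within a factor of
$2$ by one guess followed by greedy buying. Apart from testing whether
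$p$ has won, the algorithm never looks at which rivals $p$ overtakes. The
example above shows that a better ratio requires more than this greedy
rule, and it would be interesting to know whether the approximation
scheme of~\cite{FMS21} also has a short combinatorial counterpart for
arbitrary prices and scoring vectors.

\appendix
\section{Analysis of the single-pass algorithm}\label{app:single}

Appendix~A of the full version of~\cite{EF10} considers the following
pseudopolynomial algorithm $\calG$. Let $M=\sum_i\pi^i(m-1)$. For each
budget $\ell=0,\dots,M$, it computes a shift-action that maximizes the
score of $p$ among those of cost at most $\ell$, and it stops at the
first one that is successful. Elkind and Faliszewski show that the ratio
of $\calG$ is no better than $2$, and leave open whether it equals $2$.
We have not found an answer in the literature. The next theorem shows
that it does, however ties are broken.

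\begin{theorem}\label{thm:single}
  For every instance $I$ of $\calR_\vecalpha$-\textsc{shift-bribery}
  there is an integer $\ell$ with $0\le\ell\le\min\{2\opt(I),M\}$ such
  that every shift-action that maximizes the score of $p$ among those of
  cost at most $\ell$ is successful.
\end{theorem}
\begin{proof}
  Let $\vect$ be an optimal successful shift-action, and let
  $\Gamma(\vecs)=\sum_i g^i(s_i)$ be the score of $p$ under $\vecs$. We
  write $\le$, $\vee$ and $\wedge$ for coordinatewise comparison, maximum
  and minimum. Call a pair $(\vecr,\vecu)$ of shift-actions {\em good} if
  \[
    \vecu\le\vect,\qquad
    \Pi(\vecr)+\Pi(\vecu)\le2\Pi(\vect),\qquad
    \Gamma(\vecr)+\Gamma(\vecu)\ge2\Gamma(\vect).
  \]
  The pair $(\vect,\vect)$ is good. Choose a good pair $(\vecr,\vecu)$
  that minimizes $\sum_iu_i$, and set
  $\ell=\min\{2\Pi(\vect)-\Pi(\vecu),\,M\}$.

  Let $\vecs$ maximize $\Gamma$ subject to $\Pi(\vecs)\le\ell$. Since
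  $\Pi(\vecr)\le\ell$, we have $\Gamma(\vecs)\ge\Gamma(\vecr)$, so
  $(\vecs,\vecu)$ is good. Then $(\vecs\vee\vecu,\vecs\wedge\vecu)$ is
  good too, since it has the same total cost and the same total score.
  Minimality now forces $\vecs\wedge\vecu=\vecu$, that is,
  $\vecu\le\vecs$. By Lemma~\ref{lem:lead}, for every $c\ne p$ and every
  $i$ we have
  \[
    d^i_c(s_i)-d^i_c(t_i)\;\ge\;g^i(s_i)+g^i(u_i)-2g^i(t_i),
  \]
  where we use $u_i\le t_i$ if $s_i\ge t_i$, and $u_i\le s_i$ otherwise.
  The right-hand sides add up to
  $\Gamma(\vecs)+\Gamma(\vecu)-2\Gamma(\vect)\ge0$. Hence
  $\sum_id^i_c(s_i)\ge\sum_id^i_c(t_i)\ge0$ for every $c\ne p$, and
  $\vecs$ is successful.
\end{proof}

\end{document}
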